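\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bW}{\mathbb W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fL}{\mathfrak L}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
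\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[Semi-infinite Pl\"ucker relations in all types]
{Semi-infinite Pl\"ucker relations in all types and the Koszul property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find defining relations of the homogeneous coordinate ring of the semi-infinite flag variety for every simple
Lie algebra. The relations are quadratic and say that a product of two vertex operators has no pole.
We also prove that this ring and the coordinate rings of all semi-infinite Schubert varieties are Koszul,
and we derive a product formula for the generating function of the characters of Weyl modules.
\end{abstract}

\maketitle

\section*{Introduction}
Our aim is to describe the homogeneous coordinate ring of the semi-infinite flag variety of an arbitrary
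simple group by generators and relations, and to show that its higher syzygies are linear.
We first recall the classical situation.

Let $\fg$ be a simple complex Lie algebra. The coordinate ring of its flag variety is the sum
$\bigoplus_\la V(\la)^*$ of the dual irreducible modules. This ring is generated by the fundamental components.
By a theorem of Kostant its relations are quadratic and are given, in all types, by one formula involving the
Casimir operator. The ring is moreover Koszul, and so are the coordinate rings of the Schubert varieties \cite{IM,B}.

In the semi-infinite setting $V(\la)$ is replaced by the global Weyl module $\bW(\la)$ over $\fg[t]$, and the
coordinate ring is $\bW=\bigoplus_\la\bW(\la)^*$ (see \cite{BF,Kat,KNS}). Feigin and Makedonskyi \cite{FM1} found
defining relations of $\bW$ in type $A$. Makedonskyi \cite{M} gave a second proof and settled type $C$.
In these two types the fundamental local Weyl modules $W(\om_i)$ are irreducible, and the proofs use the
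combinatorics of minors. In types $ADE$, Feigin and Makedonskyi \cite{FM2} obtained quadratic relations from the
lattice vertex algebra. They conjectured that these relations are defining and proved this in type $A$.
As far as we know, it has been open outside types $A$ and $C$ whether $\bW$ is quadratic.

We realize $\fg$ as the fixed subalgebra of a diagram automorphism of a simply-laced algebra $\wt\fg$, and we embed
the modules $W(\om_i)$ into the sum $L$ of the level one integrable modules of the affinization of $\wt\fg$.
The generators of $\bW$ of degree $\om_i$ then form a series $X_i(s)$ with values in $L$.
Let $Y$ be the lattice vertex operator on $L$. For every simple $\fg$ we prove the following:
\begin{itemize}
\item the defining relations of $\bW$ say that the series
\[
\ve^{-(\wt\om_i,\wt\om_j)}\,Y\bigl(X_i(s+\ve),\ve\bigr)X_j(s)
\]
have no pole at $\ve=0$ (Theorem \ref{main});
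\item the algebra $\bW$ is Koszul (Theorem \ref{koszul});
\item the coordinate ring of each semi-infinite Schubert variety is Koszul and has a linear resolution over $\bW$
(Theorem \ref{koszul});
\item the generating function of the characters of the Weyl modules is an infinite product, and the signs of its
exponents are determined by the degree (Corollary \ref{product}).
\end{itemize}

The proof has two independent parts. In the first we find the relations of degree two. The key point is that the
local Weyl modules $W(\om_i+\om_j)$ embed into $L$. For simply-laced $\fg$ this is known from \cite{FL};
otherwise we deduce it from the Demazure flags of Naoi \cite{N}. In the second part we show that there are no
further relations, and no non-linear syzygies. Each graded component of the bar complex of $\bW$ comes from a complex of vector
bundles on a configuration space of points on the line. Over a configuration with $k$ distinct points this complex
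factors into $k$ pieces, so it has no cohomology in degrees below $k$. The acyclicity lemma of Peskine and
Szpiro \cite{PS} turns this into the Koszul property.

Three comments are in order. First, the idea of obtaining relations in $\bW$ from vertex operators belongs to
\cite{FM2}. That paper uses a filtration on $L$, while we use Demazure submodules, and we do not compare the two
lists of relations term by term. Theorem \ref{main} does prove that $\bW$ is quadratic, as the conjecture
of \cite{FM2} predicts.

Second, the factorization of Weyl modules goes back to \cite{CP}; see \cite{DFF} for its geometric form.
The degenerate algebras of \cite{FM1,M} are closely related to the quadratic algebras of symmetric quivers
\cite{DFR}, which were proved to be Koszul in \cite{DFKR}. Our argument needs no degeneration.

Third, the papers \cite{FM1,M} also give a fermionic character formula and a monomial basis in types $A$ and $C$.
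We do not extend these two results to other types. For a standard monomial theory in terms of semi-infinite
paths see \cite{KNS}.

Section \ref{gen} contains notation and the results that we quote. In Section \ref{rel} we write down the
relations and show that they span all relations of degree two. In Section \ref{Kos} we prove the Koszul property
and complete the proof of the main theorem. Appendix \ref{app} spells out the relations in type $A$ and in one case in type $D$.

\section{Generalities}\label{gen}
We work over $\bC$. All objects are defined over $\overline{\mathbb Q}$, so the results hold over any algebraically
closed field of characteristic zero. Duals of graded spaces are restricted duals.

\subsection{Weyl modules}
Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ and $\fb=\fh\oplus\fn_+$. The simple roots $\al_i$ and the fundamental weights $\om_i$ are labeled by
$i\in I$. For a dominant weight $\la=\sum m_i\om_i$ we put $|\la|=\sum m_i$. The global Weyl module $\bW(\la)$ is the
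$\fg[t]$-module generated by a vector $v_\la$ of weight $\la$ with the relations $\fn_+[t]v_\la=0$ and
$f_i^{m_i+1}v_\la=0$. Imposing also $t\fh[t]v_\la=0$ gives the local Weyl module $W(\la)$, which is finite-dimensional.
Both modules are graded by the degree in $t$. One has
\begin{equation}\label{fund}
\bW(\om_i)=W(\om_i)\T\bC[z],\qquad x\T f(t)\ \text{ acts as }\ x\T f(t+z)
\end{equation}
(see \cite[\S1.3]{FM2}).

Let $S$ be a finite set colored by a map $a\mapsto i(a)\in I$. We put
\[
\la_S=\sum_{a\in S}\om_{i(a)},\qquad T_S=\bigotimes_{a\in S}\bW(\om_{i(a)}),\qquad B_S=\bC[z_a:a\in S].
\]
The $B_S$-module $T_S$ is free of rank $d_S=\prod_a\dim W(\om_{i(a)})$. The group $\fS_S$ of color preserving
permutations acts on $T_S$ and on $B_S$; let $A_S=B_S^{\fS_S}$. For an element $w$ of the Weyl group let
$v_{w,S}\in T_S$ be the tensor product of the degree zero extremal vectors of weights $w\om_{i(a)}$.
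Let $\fI=\fb\oplus t\fg[t]$ be the Iwahori subalgebra.

\begin{thm}\label{free}
$a)$ \cite{CL,FL,N,Kat} The submodule $U(\fg[t])v_{e,S}\subset T_S$ is isomorphic to $\bW(\la_S)$. It is a free
$A_S$-submodule of rank $d_S$, and its fiber at the origin is $W(\la_S)$.

$b)$ \cite[Theorem B]{Kat}, \cite[Theorem A]{FMO} For every $w$ the Demazure submodule
$U(\fI)v_{w,S}\subset\bW(\la_S)$ is a free $A_S$-submodule.
\end{thm}

\subsection{Semi-infinite flag varieties}
The inclusions $\bW(\la+\mu)\subset\bW(\la)\T\bW(\mu)$ make $\bW=\bigoplus_\la\bW(\la)^*$ a commutative algebra.
For a pair $\xi=(w,(b_i)_{i\in I})$ with $b_i\in\bZ_{\ge0}$ put
\[
v_{\xi,S}=\prod_{a\in S}z_a^{b_{i(a)}}\cdot v_{w,S},\qquad \bW_\xi(\la_S)=U(\fI)v_{\xi,S},\qquad
\bW_\xi=\bigoplus_\la\bW_\xi(\la)^*.
\]
The monomial in front of $v_{w,S}$ lies in $A_S$, so $\bW_\xi(\la_S)$ is a free $A_S$-submodule of $\bW(\la_S)$.
The algebra $\bW_\xi$ is a quotient of $\bW$, and $\bW_{(w_0,0)}=\bW$. The algebras $\bW$ and $\bW_\xi$ are the
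homogeneous coordinate rings of the semi-infinite flag variety and of its Schubert varieties
\cite[Theorem 4.26, Corollary 4.27]{KNS}. We write $\eta\le\xi$ if $\bW_\eta(\la)\subset\bW_\xi(\la)$ for all $\la$.

Let $M_\xi(S)=B_S\cdot\bW_\xi(\la_S)\subset T_S$ and $M(S)=M_{(w_0,0)}(S)$. The fiber of a $B_S$-module at a point
$x\in\bC^S$ is denoted by the subscript $x$.

\begin{lem}\label{fact}
$a)$ $M_\xi(S)\simeq B_S\T_{A_S}\bW_\xi(\la_S)$ is a free $B_S$-module of rank $d_S$, and
$M_\xi(S)^{\fS_S}=\bW_\xi(\la_S)$. The quotient $T_S/M(S)$ is supported on the union of the diagonals $z_a=z_b$.

$b)$ Let $S=S'\sqcup S''$ and assume that $x_a\ne x_b$ for all $a\in S'$, $b\in S''$. Then the inclusion
$M_\xi(S)\subset M_\xi(S')\T M_\xi(S'')$ induces an isomorphism of the fibers at $x$.

$c)$ If all $x_a$ are non-zero, then $M_\xi(S)\subset M(S)$ induces an isomorphism of the fibers at $x$.
\end{lem}
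\begin{proof}
Choose $N$ such that $t^N\fg[t]$ kills all $W(\om_i)$. By \eqref{fund}, $\prod_{a}(t-z_a)^N\fg[t]$ acts on $T_S$ by
zero. Hence $M_\xi(S)_x$ is a cyclic $\fI$-module killed by $p_S\fI$, where $p_S=\prod_{a\in S}(t-x_a)^N$.
In case $b)$ the map $\fI\to\fI/p_{S'}\fI\oplus\fI/p_{S''}\fI$ is onto, so the tensor product of the cyclic
vectors is cyclic. In case $c)$ we have $\fI+p_S\fg[t]=\fg[t]$, and the image of $v_{\xi,S}$ generates $M(S)_x$
over $\fg[t]$. So in both cases the map of fibers is surjective.

It follows that $M(S)_x\to (T_S)_x$ is onto when the $x_a$ are distinct. This gives the claim on the support and,
together with the surjectivity in $c)$, shows that $M_\xi(S)$ has rank $d_S$. The module
$B_S\T_{A_S}\bW_\xi(\la_S)$ is free of rank at most $d_S$ and maps onto $M_\xi(S)$, so this map is an isomorphism.
The surjections in $b)$ and $c)$ are now bijective by dimension. Finally, $\fS_S$ fixes $v_{\xi,S}$ and commutes
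with $\fI$. So it acts on $B_S\T_{A_S}\bW_\xi(\la_S)$ through the first factor, which gives the invariants.
\end{proof}

\subsection{Level one modules}
Let $\wt\fg$ be a simply-laced simple Lie algebra with a diagram automorphism $\sigma$ of order $r$ such that
$\fg=\wt\fg^\sigma$. For simply-laced $\fg$ we take $\wt\fg=\fg$ and $r=1$. In the other cases we use
\[
B_n\subset D_{n+1},\qquad C_n\subset A_{2n-1},\qquad F_4\subset E_6,\qquad G_2\subset D_4.
\]
Objects attached to $\wt\fg$ carry a tilde. We identify $\wt\fh$ with its dual by the form in which the roots have
square $2$. The set $I$ is the set of $\sigma$-orbits of vertices, and $\al_i^\vee=\sum_{j\in i}\wt\al_j$.
If $r>1$, then the fixed vertices correspond to the long simple roots of $\fg$. The other vertices form $r$
disjoint diagrams of some type $A_{m-1}$, permuted by $\sigma$, and \emph{we choose one of these diagrams}. For $i\in I$
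let $\wt\om_i$ be the fundamental weight of $\wt\fg$ at the vertex of the orbit $i$ which is either fixed or lies in the
chosen diagram. For $\la=\sum m_i\om_i$ put $\wt\la=\sum m_i\wt\om_i$. Then $\wt\la|_\fh=\la$.

Let $\wt P\supset\wt Q$ be the weight and root lattices. The space
\[
L=\Sym(t^{-1}\wt\fh[t^{-1}])\T\bC[\wt P]
\]
is the sum of all irreducible integrable level one modules of the affinization of $\wt\fg$ \cite{FK}.
It is graded by the conformal weight, with finite-dimensional components. The vector $e^\mu$ has conformal weight
$(\mu,\mu)/2$, and $xt^n$ lowers the conformal weight by $n$. For $\gamma\in\wt\fh$ put
$E^\mp(\gamma,z)=\exp\bigl(\pm\sum_{n>0}\gamma t^{\mp n}z^{\pm n}/n\bigr)$. The root currents are
\begin{equation}\label{current}
x_\al(z)=\sum_n (x_\al t^n)z^{-n-1}=E^-(\al,z)E^+(\al,z)\,\tau_\al z^{\al}.
\end{equation}
Here $\tau_\gamma(u\T e^\nu)=\pm u\T e^{\nu+\gamma}$ and $\tau_\gamma\tau_{\gamma'}=(-1)^{(\gamma,\gamma')}\tau_{\gamma'}\tau_\gamma$
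for $\gamma,\gamma'\in\wt Q$, and $\tau_\gamma\tau_{\gamma'}=\pm\tau_{\gamma+\gamma'}$.

We use the vertex operators $Y(u,\ve)$, $u\in L$, of the lattice $\wt P$ (see \cite{DL} or \cite[\S2]{FM2}).
If $u$ and $v$ have weights in $\mu+\wt Q$ and $\nu+\wt Q$, then $Y(u,\ve)v\in\ve^{(\mu,\nu)}L((\ve))$.
If $u,v$ have conformal weights $h_u,h_v$, then the coefficient of $\ve^k$ has conformal weight $h_u+h_v+k$.
For $x\in\wt\fg$ and $f\in\bC[t]$ one has
\begin{gather}
[x\T f(t),Y(u,\ve)]=Y\bigl((x\T f(t+\ve))u,\ve\bigr),\label{comm}\\
Y(e^\mu,\ve)e^\nu=c(\mu,\nu)\,\ve^{(\mu,\nu)}E^-(\mu,\ve)e^{\mu+\nu},\qquad c(\mu,\nu)\ne0.\label{top}
\end{gather}

By restriction, $L$ is an integrable level one module over $\wh\fg=\fg[t,t^{-1}]\oplus\bC c$. The vector
$e^{\wt\la}$ satisfies the relations of $W(\la)$. So there is a $\fg[t]$-homomorphism
\[
\varphi_\la:W(\la)\to L,\qquad v_\la\mapsto e^{\wt\la}.
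\]

By a Demazure module of level $\ell$ we mean the $\fg[t]$-submodule generated by an extremal vector with dominant
finite weight in an irreducible integrable highest weight $\wh\fg$-module of level $\ell$. For $r>1$ let
$\fs\simeq\msl_m$ be the subalgebra of $\fg$ attached to the short simple roots, and let $\bar\la$ be the restriction
of $\la$ to its Cartan subalgebra.

\begin{thm}\label{naoi}
$a)$ \cite{FL} If $r=1$, then $W(\la)$ is a level one Demazure module.

$b)$ \cite[Theorem A]{N} Let $r>1$. The local Weyl module of $\fs[t]$ with highest weight $\bar\la$ has a filtration
whose subquotients are Demazure modules of level $r$. The module $W(\la)$ has a filtration of the same length whose
subquotients are Demazure modules of level one.
\end{thm}

\section{Semi-infinite Pl\"ucker relations}\label{rel}
\subsection{Embedding of Weyl modules}
In this subsection we prove that $\varphi_\la$ is injective for $|\la|\le2$.

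\begin{lem}\label{dem}
Let $D$ be a level one Demazure module, $L'$ an integrable $\wh\fg$-module of level one and $\varphi:D\to L'$ a non-zero
$\fg[t]$-homomorphism. Then $\varphi$ is injective and $U(\wh\fg)\varphi(D)$ is irreducible.
\end{lem}
\begin{proof}
Let $D\subset L(\Lambda)$ and let $v_\Lambda$ be the highest weight vector. One gets $v_\Lambda$ from the extremal
generator of $D$ by a sequence of operators $e_j^n$, $j\in I\cup\{0\}$, each applied to a vector of $\al_j^\vee$-weight
$-n$. In an integrable module $e_j^n$ is injective on vectors of this weight. Hence $\varphi(v_\Lambda)\ne0$.
Every non-zero submodule of $D$ contains $v_\Lambda$, so $\varphi$ is injective. The singular vector
$\varphi(v_\Lambda)$ generates an irreducible submodule $L''\subset L'$ \cite[Corollary 10.4]{Kac}.
The induced map $D\to L'/L''$ kills $v_\Lambda$, so it is zero by what we have just shown.
\end{proof}

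In the next two lemmas $r>1$. Let $\wh\fs=\fs[t,t^{-1}]\oplus\bC c$. Let $\wt Q^\sh$ and $\wt\fh^\sh$ be the lattice
and the space spanned by the simple roots of $\wt\fg$ that are not fixed by $\sigma$. We fix $\la$ and consider the
$\wh\fs$-submodule
\[
L^\sh=\Sym(t^{-1}\wt\fh^\sh[t^{-1}])\T\bC[\wt\la+\wt Q^\sh]\subset L.
\]

\begin{lem}\label{levi}
For every $\wh\fs$-submodule $V\subset L^\sh$ one has $(U(\wh\fg)V)\cap L^\sh=V$.
\end{lem}
\begin{proof}
For $i\in I$ let $x_{\pm i}(z)$ be the currents of $\fg$ attached to $\pm\al_i$. Such a current is a linear combination, with non-zero
coefficients, of the currents $x_{\pm\wt\al_j}(z)$, $j\in i$. The roots $\wt\al_j$, $j\in i$, are orthogonal, so these currents commute, and each
has square zero. Let $r_i$ be the size of the orbit $i$. From \eqref{current} we obtain the well-known identity
(cf. \cite{LP})
\begin{equation}\label{power}
x_{\pm i}(z)^{r_i}=\mathrm{const}\cdot E^-(\pm\al_i^\vee,z)E^+(\pm\al_i^\vee,z)\,\tau_{\pm\al_i^\vee}z^{\pm\al_i^\vee}
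\end{equation}
with a non-zero constant. Solving it for $\tau_{\pm\al_i^\vee}$, we see that $V$ is stable under these
operators when $\al_i$ is short.

Let $\fh'$ be the orthogonal complement of $\wt\fh^\sh$. It lies in $\fh$ and is complementary there to the Cartan
subalgebra of $\fs$. Put $F'=\Sym(t^{-1}\fh'[t^{-1}])$, $\Gamma=\sum_i\bZ\al_i^\vee$ and
\[
\wh V=\sum_{\gamma\in\Gamma}\tau_\gamma F'V.
\]
The space $F'V$ is stable under $\wh\fs+\fh[t,t^{-1}]$. For $\gamma\in\Gamma$ the number $(\wt\al_j,\gamma)$ depends only on
the orbit of $j$. So conjugation by $\tau_\gamma$ multiplies each $x_{\pm i}(z)$ by a sign and a power of $z$, and
$\tau_\gamma$ normalizes $\wh\fs+\fh[t,t^{-1}]$. Thus $\wh V$ is stable under this algebra and under all $\tau_\gamma$.
By \eqref{power} with $r_i=1$, it is also stable under the currents of the long simple roots. Hence $\wh V$ is a
$\wh\fg$-submodule.

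The $\wt\fh$-weights of $\tau_\gamma F'V$ lie in $\wt\la+\gamma+\wt Q^\sh$. So only $\gamma\in\Gamma\cap\wt Q^\sh$ contribute
to $\wh V\cap L^\sh$. Such $\gamma$ are integral combinations of the $\al_i^\vee$ with $\al_i$ short, so they preserve $V$.
Therefore $\wh V\cap L^\sh=F'V\cap L^\sh=V$.
\end{proof}

Now let $|\la|\le2$. Denote the fundamental weights of $\msl_m$ by $\varpi_1,\dots,\varpi_{m-1}$ and put
$\varpi_0=\varpi_m=0$. Then $\bar\la=\varpi_a+\varpi_b$ with $0\le a\le b<m$. Let $\kappa=\min(a,m-b)$ and
$\nu_k=\varpi_{a-k}+\varpi_{b+k}$ for $0\le k\le\kappa$.

\begin{lem}\label{chain}
The module $U(\wh\fs)e^{\wt\la}$ contains a strictly decreasing chain of $\kappa+1$ non-zero $\wh\fs$-submodules.
\end{lem}
\begin{proof}
The non-fixed vertices give a subalgebra $\msl_m^{\oplus r}\subset\wt\fg$, in which $\fs$ is the diagonal.
Over its affinization $L^\sh$ is a tensor product of $r$ irreducible level one modules. The weight $\wt\la$ is orthogonal to
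all copies of $A_{m-1}$ except the chosen one. Hence $e^{\wt\la}=u_0\T v'$, where $u_0=e^{\nu_0}$ lies in a level one
$\wh{\msl}_m$-module $L_1$ and $v'$ is a product of $r-1$ vacuum vectors. The vector $v'$ generates
$L_2=L((r-1)\Lambda_0)$ under the diagonal action. We work in $L_1\T L_2$.

Let $u_k=e^{\nu_k}\in L_1$ and $V_k=U(\wh\fs)(u_k\T v')$. For $k<\kappa$ the difference $\beta=\nu_k-\nu_{k+1}$ is a root with
$(\beta,\nu_k)=2$. By \eqref{current}, $(x_{-\beta}t)u_k=\pm u_{k+1}$. Since $\fs[t]v'=0$, we get $V_{k+1}\subset V_k$.

To see that this inclusion is strict we use coinvariants, as in \cite{PRV}. Let $\wh\fn_-$ and $\wh\fb$ be the negative
nilpotent and the positive Borel subalgebras of $\wh{\msl}_m$, and let $\al_j$, $f_j$, $0\le j<m$, denote for the moment its simple roots
and lowering operators. The $U(\wh\fn_-)$-module $L_2$ is defined by the relations $f_0^rv'=0$ and $f_jv'=0$, $j\ne0$. Hence
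\[
(L_1\T L_2)/\wh\fn_-(L_1\T L_2)\simeq L_1\Big/\Bigl(f_0^rL_1+\sum_{j\ne0}f_jL_1\Bigr),\qquad u\T v'\mapsto u.
\]
The image of $V_{k+1}$ is the image of $U(\wh\fb)u_{k+1}$. All conformal weights occurring there are smaller than that
of $u_k$. So it suffices to show that the image of $u_k$ is non-zero.

The affine weight $\chi$ of $u_k$ is extremal, so its square is maximal among the weights of $L_1$. We have
$\langle\chi,\al_j^\vee\rangle\ge0$ for $j\ne0$, and $\langle\chi,\al_0^\vee\rangle=1-(\nu_k,\theta)\ge-1>-r$, where
$\theta$ is the highest root of $\msl_m$. Therefore $\chi+\al_j$, $j\ne0$, and $\chi+r\al_0$ have larger square than $\chi$,
and they are not weights of $L_1$. So the subspace by which we divide has no vectors of weight $\chi$.
\end{proof}

\begin{prop}\label{embed}
For $|\la|\le2$ the map $\varphi_\la:W(\la)\to L$ is injective.
\end{prop}
\begin{proof}
For $r=1$ this follows from Theorem \ref{naoi} $a)$ and Lemma \ref{dem}. Let $r>1$. As an $\msl_m$-module, the local Weyl
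module of $\fs[t]$ with highest weight $\bar\la$ is
\[
V(\varpi_a)\T V(\varpi_b)=\bigoplus_{k=0}^\kappa V(\nu_k)
\]
(see \cite{CL}). By Theorem \ref{naoi} $b)$ there is a filtration $0=W_0\subset\dots\subset W_l=W(\la)$ with
$l\le\kappa+1$ whose subquotients are level one Demazure modules. Put $L^k=U(\wh\fg)\varphi_\la(W_k)$. We apply Lemma
\ref{dem} to the maps $W_k/W_{k-1}\to L^k/L^{k-1}$. Either $L^k/L^{k-1}=0$, or this quotient is irreducible and the map is
injective. By Lemmas \ref{levi} and \ref{chain}, the module $L^l=U(\wh\fg)e^{\wt\la}$ has length at least $\kappa+1$.
So the first case never occurs, and $\varphi_\la$ is injective.
\end{proof}

\subsection{Relations of degree two}
From now on we identify $W(\om_i)$ with $U(\fg[t])e^{\wt\om_i}\subset L$, and we choose a homogeneous basis $\{u\}$ of this space.
Let $X_{i,u}^{(l)}\in\bW(\om_i)^*$, $l\ge0$, be the basis dual to $u\T z^l$. Let $\mathcal P$ be the polynomial ring in all
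variables $X_{i,u}^{(l)}$. We introduce the generating functions
\[
X_i(s)=\sum_u\sum_{l\ge0}X_{i,u}^{(l)}s^l\,u.
\]

\begin{dfn}\label{defrel}
For $i,j\in I$ consider the expansion
\begin{equation}\label{pluecker}
\ve^{-(\wt\om_i,\wt\om_j)}\,Y\bigl(X_i(s+\ve),\ve\bigr)X_j(s)=\sum_{k\in\bZ}R_{ij}^k(s)\ve^k .
\end{equation}
The semi-infinite Pl\"ucker relations are the quadratic elements of $\mathcal P$ that occur as coordinates, in a homogeneous
basis of $L$, of the coefficients of the series $R_{ij}^k(s)$ with $k<0$.
\end{dfn}

The series $R_{ij}^k(s)$ takes values in the part of $L$ of conformal weight at most
$k+(\wt\om_i+\wt\om_j,\wt\om_i+\wt\om_j)/2$. So the relations are the coefficients of finitely many scalar series in $s$.

\begin{prop}\label{degtwo}
The relations coming from the pair $i,j$ span the kernel of $\mathcal P\to\bW$ in degree $\om_i+\om_j$.
\end{prop}
\begin{proof}
Let $S=\{1,2\}$ have colors $i,j$. Put $\la=\om_i+\om_j$, $T=T_S$, $M=M(S)$ and $\ve=z_1-z_2$. We define
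\[
\Phi:T\to L((\ve))[z_2],\qquad
u\T v\T f(z_1,z_2)\mapsto f(z_2+\ve,z_2)\,\ve^{-(\wt\om_i,\wt\om_j)}Y(u,\ve)v.
\]
Let $x\T f(t)$ act on the target as $x\T f(t+z_2)$. By \eqref{fund} and \eqref{comm}, $\Phi$ commutes with $\fg[t]$ and with
$\bC[z_1,z_2]$. We claim that
\begin{equation}\label{regular}
M=\Phi^{-1}\bigl(L[[\ve]][z_2]\bigr).
\end{equation}

By \eqref{top} the image of the generator of $M$ has no pole, and its value at $\ve=0$ is a non-zero multiple of
$e^{\wt\la}$. Hence $\Phi(M)$ has no poles, and setting $\ve=0$ gives a $\bC[z_2]$-linear map
$\Phi_0:M/\ve M\to L[z_2]$. By Lemma \ref{fact} $a)$ and Theorem \ref{free}, the source is a free $\bC[z_2]$-module of
finite rank whose fiber at $z_2=0$ is $W(\la)$. On this fiber $\Phi_0$ is a non-zero multiple of $\varphi_\la$.
So $\Phi_0$ is injective by Proposition \ref{embed}.

Now take $y\in T\setminus M$. By Lemma \ref{fact} $a)$ there is a smallest $k\ge1$ with $\ve^ky\in M$. Then
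$\ve^ky\notin\ve M$, so $\Phi_0(\ve^ky)\ne0$ and $\Phi(y)$ has a pole of order $k$. This proves \eqref{regular}.

The degree $\la$ part of $\mathcal P$ is dual to $T^{\fS_S}$. The coordinates of the coefficient of $s^l$ in $R_{ij}^k(s)$ are the
restrictions to $T^{\fS_S}$ of the coordinates of the coefficient of $z_2^l\ve^k$ in $\Phi$. These functionals are homogeneous.
By \eqref{regular}, the common kernel of those with $k<0$ is $M\cap T^{\fS_S}=\bW(\la)$. So they span the annihilator of
$\bW(\la)$.
\end{proof}

\section{The Koszul property}\label{Kos}
\subsection{Acyclicity}
We need the following form of the acyclicity lemma of \cite{PS}.

\begin{lem}\label{acyclic}
Let $E$ be a complex of finitely generated free modules over $\bC[z_1,\dots,z_n]$, placed in non-negative cohomological degrees.
Let $Z_0\subset Z_1\subset\dots$ be closed subsets of $\bC^n$ with $\dim Z_p\le p$. Assume that $H^p(E_x)=0$ whenever
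$x\notin Z_p$. Then $H^p(E)=0$ for $p<n$.
\end{lem}
\begin{proof}
Let $p$ be minimal with $H^p(E)\ne0$. Let $\mathfrak p$ be an associated prime of this module and let $d$ be the dimension
of its zero set. This zero set contains a point $x\notin Z_{d-1}$, where $Z_{-1}=\emptyset$. Then $H^j(E_x)=0$ for $j<d$. After localizing
at $x$ and splitting off contractible summands, we may therefore assume that $E^j=0$ for $j<d$. We localize further at
$\mathfrak p$. Then $p\ge d$, and
\[
0\to E^d\to\dots\to E^p
\]
is a free resolution of the cokernel $C$ of $E^{p-1}\to E^p$. The module $C$ contains $H^p(E)$, so it has depth zero.
By the Auslander--Buchsbaum formula its projective dimension equals the height $n-d$ of $\mathfrak p$. Hence $n-d\le p-d$, that is, $p\ge n$.
\end{proof}

\subsection{The bar complex}
We grade the algebras $\bW_\xi$ by $|\la|$.

\begin{thm}\label{koszul}
Let $N$ be either the trivial $\bW_\xi$-module $\bC$ or the module $\bW_\eta$ with $\eta\le\xi$. Then
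\[
\Tor_p^{\bW_\xi}(N,\bC)_\la=0\qquad\text{unless }|\la|=p.
\]
In particular, $\bW$ and all $\bW_\xi$ are Koszul algebras, and each $\bW_\xi$ has a linear resolution over $\bW$.
\end{thm}
\begin{proof}
The normalized bar complex gives the vanishing for $p>|\la|$. Fix a colored set $S$ with $\la_S=\la$ and let $n=|S|=|\la|$.
We must prove the vanishing for $p<n$.

{\it Step 1.} We construct a complex of free $B_S$-modules. For $J\subset S$ put $N(J)=M_\eta(J)$ if $N=\bW_\eta$. If $N=\bC$,
put $N(\emptyset)=\bC$ and $N(J)=0$ for $J\ne\emptyset$. Let
\[
E^p(S)=\bigoplus_{S=S_0\sqcup\dots\sqcup S_p}N(S_0)\T M_\xi(S_1)\T\dots\T M_\xi(S_p),
\]
where empty parts are allowed. Each summand is a free $B_S$-submodule of $T_S$.

For $0\le b\le p$ we define $d^b:E^p(S)\to E^{p+1}(S)$ as follows. A vector in the summand $(S_0,\dots,S_p)$ is sent to the
same vector of $T_S$ in each of the summands obtained by splitting $S_b$ into an ordered pair of subsets $S',S''$.
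This is well defined because $M_\xi(S_b)\subset M_\xi(S')\T M_\xi(S'')$ and $N(S_0)\subset N(S')\T M_\xi(S'')$.
The map $d^{p+1}$ appends an empty part. For $1\le b\le p$, projecting to the summands with $S_b=\emptyset$ and deleting this part gives the codegeneracies.
We obtain a cosimplicial $B_S$-module, hence a complex $E(S)$ with differential $\sum(-1)^bd^b$.

The group $\fS_S$ acts on $E(S)$. Its orbits on the decompositions of $S$ correspond to the decompositions
$\la=\la_0+\dots+\la_p$ into dominant weights, and the stabilizers are $\prod_b\fS_{S_b}$. By Lemma \ref{fact} $a)$,
\[
E^p(S)^{\fS_S}=\bigoplus_{\la=\la_0+\dots+\la_p}N_{\la_0}^*\T\bW_\xi(\la_1)\T\dots\T\bW_\xi(\la_p).
\]
The cofaces are the maps dual to the module structure, the multiplication and the augmentation. So $E(S)^{\fS_S}$ is dual to the
degree $\la$ part of the bar complex $N\T\bW_\xi^{\T\bullet}$, which computes $\Tor^{\bW_\xi}(N,\bC)$.
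Taking invariants is exact. It therefore suffices to prove that $H^p(E(S))=0$ for $p<n$.

{\it Step 2.} We study the fibers. Let $x\in\bC^S$ have exactly $k$ distinct non-zero coordinates. Write
$S=J_0\sqcup J_1\sqcup\dots\sqcup J_k$, where $x$ vanishes on $J_0$ and $J_1,\dots,J_k$ are its other level sets.
A decomposition of $S$ is the same as a decomposition of every $J_a$. So the inclusions of submodules of $T_S$ give a
map of cosimplicial modules
\[
E^\bullet(S)\to E^\bullet(J_0)\T\dots\T E^\bullet(J_k).
\]
By Lemma \ref{fact} $b)$ it is an isomorphism on the fibers at $x$. The Eilenberg--Zilber theorem and the K\"unneth formula give
\[
H^*(E(S)_x)\simeq\bigotimes_{a=0}^kH^*(E(J_a)_x).
\]
Let $a\ge1$. The component of the differential $E^0(J_a)_x\to E^1(J_a)_x$ in the summand $(\emptyset,J_a)$ is the natural map
$N(J_a)_x\to M_\xi(J_a)_x$. It is injective: its source is zero for $N=\bC$, and it is an isomorphism for $N=\bW_\eta$ by Lemma
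\ref{fact} $c)$. Hence $H^0(E(J_a)_x)=0$ for $a=1,\dots,k$. It follows that $H^p(E(S)_x)=0$ for $p<k$.

{\it Step 3.} Let $Z_p\subset\bC^S$ be the set of points with at most $p$ distinct non-zero coordinates. It is a finite union of
linear subspaces of dimension at most $p$. By Step 2, $H^p(E(S)_x)=0$ for $x\notin Z_p$. Lemma \ref{acyclic} completes the proof.
\end{proof}

\begin{thm}\label{main}
Let $\fg$ be any simple Lie algebra. The algebra $\bW$ is the quotient of $\mathcal P$ by the ideal generated by the
semi-infinite Pl\"ucker relations of Definition \ref{defrel}. The ideal of every semi-infinite Schubert variety, that is, the kernel of
$\bW\to\bW_\xi$, is generated by the linear forms vanishing on $\bigoplus_i\bW_\xi(\om_i)$.
\end{thm}
\begin{proof}
By Theorem \ref{koszul}, the groups $\Tor_1^\bW(\bC,\bC)$ and $\Tor_2^\bW(\bC,\bC)$ are concentrated in degrees one and two respectively.
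So $\mathcal P\to\bW$ is onto and its kernel is generated in degree two (see \cite[Chapter 1]{PP}). Proposition \ref{degtwo} describes this
degree. The second claim holds because $\Tor_1^\bW(\bW_\xi,\bC)$ is concentrated in degree one.
\end{proof}

\begin{rem}
For $J\subset I$ the sum of the components $\bW(\la)^*$ with $\la$ supported on $J$ is a retract of $\bW$. So both theorems also hold
for the partial semi-infinite flag varieties, with the relations \eqref{pluecker} for $i,j\in J$. The relations for $\fg$ are the
restrictions of those for $\wt\fg$. Hence $\bW$ is the quotient by linear forms of the ring of such a partial flag variety of $\wt\fg$.
For $C_n\subset A_{2n-1}$ compare \cite{M}.
\end{rem}

\begin{rem}
The Drinfeld--Pl\"ucker coordinates span the subspaces $(V(\om_i)\T\bC[t])^*\subset\bW(\om_i)^*$. They generate $\bW$ in types $A$ and
$C$. In the other types, the relations among these coordinates alone follow from Theorem \ref{main} by eliminating the remaining
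generators. We do not claim that the resulting ideal is quadratic.
\end{rem}

\subsection{Generating function}
Characters are series in $q$ and $x^\mu$, and $\ch\bW(\la)=\ch W(\la)/(q)_\la$, where
$(q)_\la=\prod_i\prod_{k=1}^{m_i}(1-q^k)$. Put $y^\la=\prod_i y_i^{m_i}$. For a sum of monomials $\mathbf m$ in $q,x,y$ with integer coefficients
we write $\Exp(\sum a_{\mathbf m}\mathbf m)=\prod(1-\mathbf m)^{-a_{\mathbf m}}$. The next statement and its proof are modeled on the
treatment of the Donaldson--Thomas invariants of symmetric quivers in \cite{DFR}.

\begin{cor}\label{product}
There are finite-dimensional graded $\fg$-modules $\Omega_\la$ such that
\[
\sum_\la\frac{\ch W(\la)}{(q)_\la}\,y^\la=
\Exp\Bigl(\frac1{1-q}\sum_{\la\ne0}(-1)^{|\la|-1}\ch\Omega_\la\;y^\la\Bigr).
\]
\end{cor}
\begin{proof}
The Koszul dual of $\bW$ is the enveloping algebra of a Lie superalgebra $\fL$. It is generated by the odd space
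$\bigoplus_i\bW(\om_i)$, and its relations are the spaces $\bW(\la)$, $|\la|=2$, of symmetric tensors.
By Theorem \ref{koszul} and the Poincar\'e--Birkhoff--Witt theorem, the left hand side equals
$\Exp\bigl(\sum(-1)^{|\la|-1}\ch\fL_\la\,y^\la\bigr)$.

The operators $z$ and $d/dz$ on \eqref{fund} extend to derivations $\pi$ and $\partial$ of $\fL$. Indeed, $z_1+z_2$ lies in $A_S$ for
$|S|=2$, while $\partial_{z_1}+\partial_{z_2}$ normalizes $\fg[t]$ and kills the cyclic vector. So both preserve the relations.
On $\fL_\la$ we have $[\partial,\pi]=|\la|$, and $\partial$ is locally nilpotent. Hence $\fL_\la=\bC[\pi]\T\Omega_\la$, where
$\Omega_\la=\ker\partial$ is a graded $\fg$-module.

It remains to show that $\fL_\la$ is finitely generated over $\bC[\pi]$. This space is spanned by the images of the iterated
brackets $T_S\to\fL_\la$, taken over all colorings of $S=\{1,\dots,n\}$ with $\la_S=\la$. Fix one of them. The polynomials $f\in B_S$ such that
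$fT_S$ maps to zero form an ideal. We claim that its zero set lies in the line $z_1=\dots=z_n$. For $n=2$ the bracket kills $M(S)$, so the
ideal contains a power of $z_1-z_2$ by Lemma \ref{fact} $a)$. For $n>2$ it contains, by induction, powers of all $z_a-z_b$ with $a,b\ge2$.
By the Jacobi identity and the case $n=2$, it also contains a power of $\prod_{b\ge2}(z_1-z_b)$. This proves the claim. So the image of $T_S$ is finitely
generated over $\bC[z_1+\dots+z_n]$, and $z_1+\dots+z_n$ acts on it as $\pi$.
\end{proof}

\appendix
\section{Examples in types $A$ and $D$}\label{app}
In these types the vertex operators can be written in terms of free fermions, which makes \eqref{pluecker} elementary.

\begin{example}
Let $\fg=\msl_n$ and $i\le j$. The module $W(\om_i)$ is spanned by vectors $e^\mu$ labeled by the $i$-element subsets of $\{1,\dots,n\}$.
A weight of $V(\om_i)\T V(\om_j)$ is given by two disjoint sets $C$ and $P$, the intersection and the symmetric difference
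of the two subsets. Put $k=i-|C|$. By \eqref{top}, the corresponding component of \eqref{pluecker} is, up to an invertible factor,
\[
\ve^{-k}\sum_{A\subset P,\ |A|=k}\pm\prod_{p\in A}\bigl(1+g_p(\ve)\bigr)\,X_{C\cup A}(s+\ve)\,X_{C\cup(P\setminus A)}(s).
\]
Here the signs are the shuffle signs, and the series $g_p(\ve)\in\ve\,\bC[[\ve]]$ may be chosen arbitrarily. There is no pole if and only if
\[
\sum_{B\subset A\subset P,\ |A|=k}\pm\,\frac{\partial^{k'}X_{C\cup A}(s)}{\partial s^{k'}}\,X_{C\cup(P\setminus A)}(s)=0
\]
for all $B\subset P$ and $0\le k'<k-|B|$. These are shuffle relations of the kind found in \cite{FM1}.
\end{example}

\begin{example}
Let $\fg=\mathfrak{so}(V)$ be of type $D_n$, $n\ge4$. Then $W(\om_1)=V$, $W(\om_2)=\Lambda^2V\oplus\bC$ and $(\om_1,\om_2)=1$.
Write $X_1(s)=x(s)$ and $X_2(s)=y(s)+\Theta(s)$, where $\Theta$ is the scalar component. In the fermionic Fock space
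\[
Y(x,\ve)(y+\Theta)=\ve^{-1}\iota_xy+x\wedge y+\Theta x+O(\ve),
\]
where $\iota$ denotes the contraction. So the relations of degree $\om_1+\om_2$ are the coefficients of
\[
\iota_{x(s)}y(s)=0,\qquad x(s)\wedge y(s)=0,\qquad \iota_{x'(s)}y(s)+\Theta(s)x(s)=0.
\]
The first two series come from the classical Pl\"ucker relations. The third mixes derivatives of different orders and involves the
generators $\Theta^{(l)}$, which are not Drinfeld--Pl\"ucker coordinates.
\end{example}

\end{document}
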